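\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\sgn}{\operatorname{sgn}}
\def\endex{{\hfill$\square$\medskip}}

\begin{document}

\title[Stability given an arbitrary ancillary]{The sharp order of stability of $p$-values given an arbitrary ancillary statistic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ancillary statistics are not unique. The usual asymptotic reply is that the choice among them affects a likelihood-based $p$-value only at order $n^{-1}$, but this is derived under regularity assumptions on the conditional model. We determine what holds for all ancillaries. In regular analytic models, with or without nuisance parameters, conditioning on any exact ancillary changes the distribution function of the signed root likelihood ratio statistic at $z$ by at most $\{\kappa\gamma^{1/2}\varphi(z)+o(1)\}n^{-1/4}$ in mean. Here $\gamma$ is the statistical curvature in the least favourable direction, and $\kappa$ is an absolute constant defined by an extremal problem for the heat equation. The bound is attained, with its constant, in continuous curved exponential families defined by polynomial constraints. The order $n^{-1/4}$ occurs even for an ancillary that is sufficient jointly with the maximum likelihood estimator. For statistics that are ancillary only to a polynomial order, however high, the sharp order is $(\log n)^{-1/2}$.
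\end{abstract}

\maketitle

\section{Introduction}

The conditionality principle asks that a $p$-value be computed given the observed value of an ancillary statistic. It does not say which one. A model may have several maximal ancillaries, and they may lead to different answers (Basu (1959, 1964), Cox (1971)).

Higher-order likelihood theory offers a way round this difficulty. A pivot is called stable if its conditional distribution given an ancillary is close to its marginal distribution. DiCiccio, Kuffner, Young and Zaretzki (2015) showed that the signed root likelihood ratio statistic $R$ is stable to order $n^{-1}$ in the presence of nuisance parameters. They concluded that a marginal calculation, such as the parametric bootstrap, approximates any conditional inference to that order. The expansions behind this conclusion treat the conditional model as though it were a regular model for $n$ independent observations. Ancillarity does not imply such regularity, so the question of how much the choice of ancillary can matter remains open.

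We answer this question. Our main result is the formula
\begin{equation}\label{main}
\lim_{n\to\infty}n^{1/4}\sup_A E\bigl|P(R\le z\mid A)-P(R\le z)\bigr|=\kappa\,\gamma^{1/2}\varphi(z),
\end{equation}
where the supremum is over all exactly ancillary statistics, $\varphi$ is the standard normal density, $\gamma$ is a version of Efron's curvature, and $0<\kappa<\infty$ is an absolute constant. The upper bound holds in every regular analytic model and assumes nothing about $A$ beyond ancillarity. It is thus a quantitative form of Basu's theorem for models without a complete sufficient statistic. The matching lower bound holds in algebraic curved exponential families, a class that contains many of the classical examples of conditional inference.

It follows that all exact conditional inferences based on $R$ agree asymptotically, at a common rate. That rate is $n^{-1/4}$, so the choice of ancillary can matter more than the error of the first-order normal approximation. We also show that two familiar requirements do not restore the order $n^{-1}$: that the ancillary be maximal, or that it be sufficient jointly with the maximum likelihood estimator. Finally, we find the sharp rate when ancillarity is only approximate.

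\section{Background}

Basu (1955) proved that a boundedly complete sufficient statistic is independent of every ancillary. Conditioning is therefore of interest mainly in curved models, and Efron (1975) and Efron and Hinkley (1978) related its effect to statistical curvature. Cox (1980) introduced local ancillaries. Second-order stability of $R$ without nuisance parameters is due to McCullagh (1984) and Severini (1990). The nuisance parameter case was discussed by Pierce and Bellio (2006) and derived by DiCiccio et al.\ (2015). McCullagh (1992) compared competing exact ancillaries in the Cauchy model, and DiCiccio, Kuffner and Young (2017) showed that bootstrap and analytic $p$-values agree to second order. Ghosh, Reid and Fraser (2010) review the subject. For recent work on the choice among ancillaries, see Evans and Frangakis (2022) and Hallin, Werker and Zhou (2026).

The second-order results concern ancillaries for which the conditional cumulants have their usual orders and conditional Edgeworth expansions are valid. Nothing below contradicts them within that class. We know of no earlier rate that holds uniformly over all ancillaries.

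Our starting point is that an ancillary is uncorrelated with every likelihood ratio. Bounded completeness is equivalent to the likelihood ratios spanning a dense subspace of $L_1$; see Hallin, Werker and Zhou (2023). In a curved model we must instead find the distance from that span to the indicator of a critical region. We do so by continuing the likelihood ratio to imaginary parameter values. Up to a constant factor it then behaves like
\[
\exp\{i\omega Z-\tfrac12\omega^2\gamma n^{-1/2}B\},
\]
where $Z$ is the efficient score and $B$ is an asymptotically independent standard normal variable. This imitates a Fourier mode of $Z$ until $\omega$ reaches order $n^{1/4}\gamma^{-1/2}$, which explains both the rate and the appearance of the heat equation.

The lower bounds use three existing ideas. Unbiased estimators of zero are produced by the differential operator method of Wijsman (1958); see also Linnik (1968) and Kagan and Malinovsky (2013). Randomization is removed by adding rapid oscillations, as in convex integration (De Lellis and Sz\'ekelyhidi (2009)); Linnik (1968) describes other methods of removing it for similar tests. The construction in Section 6 uses a stopping barrier of the type introduced by Root (1969).

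\section{Notation}

Let $Y_1,\ldots,Y_n$ be independent with density $f(y;\theta)$, where $\theta$ lies in an open set $\Theta\subset\R^d$ and the support does not depend on $\theta$. The interest parameter $\psi$ is the first component of $\theta$. Probabilities and expectations without a subscript refer to the true value $\theta_0$, whose first component $\psi_0$ is the value under test. We write $\Phi$ for the standard normal distribution function. The positive constants $C$ and $c$ may change from line to line, and do not depend on $n$ or on the ancillary.

Put $\ell(\theta;y)=\log\{f(y;\theta)/f(y;\theta_0)\}$. Our condition on the model is as follows.

\medskip\noindent(C1) The Fisher information $I$ at $\theta_0$ is nonsingular. For almost every $y$, $\ell(\cdot\,;y)$ extends holomorphically to a fixed complex ball about $\theta_0$, and the supremum $m(y)$ of $|\ell(\cdot\,;y)|$ over this ball satisfies $Ee^{cm(Y_1)}<\infty$ for some $c>0$.
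\medskip

By the Schwarz lemma, $|\ell(\theta;y)|\le Cm(y)|\theta-\theta_0|$ on the ball. Derivatives of $\ell$ below are evaluated at $\theta_0$. Let $\mathbf v=I^{-1}e_1/(I^{11})^{1/2}$ be the least favourable direction, where $e_j$ is the $j$th coordinate vector and $I^{11}=e_1'I^{-1}e_1$. Put
\[
a=\mathbf v'\nabla\ell,\qquad b=\mathbf v'(\nabla^2\ell)\mathbf v+1+\mathbf w'\nabla\ell,\qquad \gamma^2=Eb^2,
\]
with $\mathbf w$ chosen to make $b$ uncorrelated with every component of $\nabla\ell$. Then $Ea=Eb=Eab=0$ and $Ea^2=1$. For $d=1$, $\gamma\ge0$ is the curvature of Efron (1975).

Along the curve $\theta(t)=\theta_0+t\mathbf v+\frac12t^2\mathbf w$, let $\mu(t)=E\ell\{\theta(t);Y_1\}$, which is $O(|t|^2)$. For some $\delta>0$ and all complex $t$ with $|t|\le\delta$,
\begin{equation}\label{curve}
\ell\{\theta(t);y\}-\mu(t)=ta(y)+\tfrac12t^2b(y)+t^3\rho(t;y),
\end{equation}
where $\rho$ is holomorphic in $t$, has mean zero, and is bounded by $C\{1+m(y)\}$. If $\xi$ has mean zero and obeys such a bound, then Taylor expansion of its moment generating function gives, for each fixed $\lambda>0$,
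\begin{equation}\label{expmom}
\limsup_{n\to\infty}E\exp\Bigl\{\lambda\Bigl|n^{-1/2}\sum_i\xi(Y_i)\Bigr|\Bigr\}\le C_\lambda<\infty .
\end{equation}
The constant $C_\lambda$ depends on $\xi$ only through the bound.

The standardized efficient score is $Z=n^{-1/2}\sum_i a(Y_i)$. We consider any pivot $T$ that satisfies the next condition.

\medskip\noindent(C2) For every $\epsilon>0$, $P(|T-Z|>\epsilon n^{-1/4})=o(n^{-1/4})$.
\medskip

The Appendix verifies (C2), under a consistency condition, for $R$ and for the Wald and score statistics with observed or expected information. By the Berry--Esseen theorem, (C2) implies
\begin{equation}\label{TZ}
\sup_zP\bigl(1\{T\le z\}\ne1\{Z\le z\}\bigr)+\sup_z|P(T\le z)-\Phi(z)|=o(n^{-1/4}).
\end{equation}

An \emph{ancillary} is a measurable function $A$ of the data, and possibly of independent auxiliary randomization, whose distribution is the same for all $\theta\in\Theta$. It may take values in any space and may depend on $n$ in any way. We measure its effect by
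\[
D_n(z;A)=E\bigl|P(T\le z\mid A)-P(T\le z)\bigr|=\sup_{|h|\le1}\cov\bigl(h(A),1\{T\le z\}\bigr).
\]

It remains to define $\kappa$. Let $\mathcal K$ be the set of real even functions $K\in C_c^\infty(\R)$ with $K(0)=1$, and put
\[
u_K(x,y)=\frac1{2\pi}\int K(\omega)e^{-\omega^2y/2}\,\frac{\sin\omega x}{\omega}\,d\omega,\qquad
e_K(x,y)=\tfrac12\sgn x-u_K(x,y).
\]
The function $u_K$ is odd in $x$ and solves $\partial_yu=\frac12\partial_x^2u$ on all of $\R^2$. Its $x$-derivative integrates to one and is bounded by $Ce^{C|y|}(1+|x|)^{-3}$. Hence
\begin{equation}\label{decay}
|e_K(x,y)|\le Ce^{C|y|}(1+|x|)^{-2}.
\end{equation}
We define
\[
\kappa=\inf_{K\in\mathcal K}\|e_K\|,\qquad \|g\|=\iint|g(x,y)|\,\varphi(y)\,dx\,dy .
\]
Thus $\kappa$ is the least error with which such a solution of the heat equation can approximate a unit step. It is finite by \eqref{decay} and positive by Lemma 3 below.

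\section{Stability results for an arbitrary ancillary}

We first bound the effect of every ancillary, and then construct ancillaries that attain the bound.

\subsection{Every ancillary has effect at most of order $n^{-1/4}$}

\begin{theorem}
Under {\rm(C1)} and {\rm(C2)}, uniformly in $z\in\R$,
\[
\sup_AD_n(z;A)\le\{\kappa\gamma^{1/2}\varphi(z)+o(1)\}\,n^{-1/4}.
\]
\end{theorem}

The proof rests on two lemmas. The first is the only place where ancillarity is used. Let
\[
M(t)=\exp\Bigl(\sum_i\bigl[\ell\{\theta(t);Y_i\}-\mu(t)\bigr]\Bigr).
\]

\begin{lemma}
There is a complex disc about zero, not depending on $n$, on which $\cov\{h(A),M(t)\}=0$ for every ancillary $A$ and every bounded $h$.
\end{lemma}
\emph{Proof.}
On a small fixed disc, $\exp\sum_i\ell\{\theta(t);Y_i\}$ is dominated by the integrable variable $\prod_ie^{cm(Y_i)}$. Therefore
\begin{equation}\label{F}
F(t)=E\Bigl[h(A)\exp\sum_i\ell\{\theta(t);Y_i\}\Bigr]-Eh(A)
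\end{equation}
is holomorphic there. For real $t$ it equals $E_{\theta(t)}h(A)-Eh(A)=0$, so it vanishes identically. The case $h=1$ gives $EM(t)=e^{-n\mu(t)}$. Hence $\cov\{h(A),M(t)\}=e^{-n\mu(t)}F(t)=0$.
\endex

For a bandwidth $\tau$ with $1\le\tau\le Cn^{1/4}$, put
\[
X=\tau(Z-z),\qquad B=\tau^2n^{-1}\sum_i b(Y_i).
\]

\begin{lemma}
Suppose that $|g(x,y)|\le Ce^{C|y|}(1+|x|)^{-2}$. Then $\tau E|g(X,B)|$ is bounded for large $n$, uniformly in $z$ and $\tau$. If also $g$ is continuous off the line $x=0$, and $\tau=n^{1/4}\sigma^{-1/2}$ for a fixed $\sigma>0$, then, uniformly in $z$,
\[
\tau Eg(X,B)=\varphi(z)\iint g(x,\gamma y/\sigma)\,\varphi(y)\,dx\,dy+o(1).
\]
\end{lemma}
\emph{Proof.} See Appendix.
\endex

\noindent\emph{Proof of Theorem 1.}
Fix $K\in\mathcal K$, put $t_\omega=i\omega\tau n^{-1/2}$, and define
\[
G=\frac1{2\pi i}\int K(\omega)\{M(t_\omega)e^{-i\omega\tau z}-1\}\,\frac{d\omega}{\omega}.
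\]
By \eqref{curve},
\[
M(t_\omega)e^{-i\omega\tau z}=\exp\{i\omega X-\tfrac12\omega^2B+r(\omega)\},\qquad r(\omega)=t_\omega^3\sum_i\rho(t_\omega;Y_i).
\]
Since $K$ is even, $G=u_K(X,B)+Q$, where
\[
Q=\frac1{2\pi i}\int K(\omega)e^{i\omega X-\omega^2B/2}\,\frac{e^{r(\omega)}-1}{\omega}\,d\omega .
\]

To bound $Q$, let $\zeta$ be the average of $|n^{-1/2}\sum_i\rho(t;Y_i)|$ over the circle $|t|=\delta$. For large $n$, Cauchy's formula gives
\[
|r(\omega)|\le C\tau^3n^{-1}\zeta\le C\zeta/\tau
\]
on any fixed complex disc of values of $\omega$. The function $(e^{r(\omega)}-1)/\omega$ is holomorphic, so it and its derivative are bounded by $C\tau^{-1}e^{C\zeta}$ on the support of $K$. One integration by parts now gives
\[
|Q|\le C\tau^{-1}e^{C|B|+C\zeta}(1+|X|)^{-1}.
\]
By \eqref{expmom} and Jensen's inequality, each fixed exponential moment of $|B|$ and of $\zeta$ is bounded for large $n$. The Cauchy--Schwarz inequality and Lemma 2 then yield $E|Q|\le C\tau^{-3/2}$.

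We have $\frac12\sgn X=G+e_K(X,B)-Q$. Also $1\{Z\le z\}=\frac12-\frac12\sgn X$ outside the event $Z=z$, which has probability $O(n^{-1/2})$. By \eqref{TZ}, every random variable $h$ with $|h|\le1$ therefore satisfies
\begin{equation}\label{key}
\begin{split}
|\cov(h,1\{T\le z\})|\le{}&|\cov(h,G)|+E|e_K(X,B)|+|Ee_K(X,B)|\\
&+C\tau^{-3/2}+o(n^{-1/4}),
\end{split}
\end{equation}
uniformly in $h$ and $z$. If $h$ is a function of an ancillary, the first term on the right is zero, by Lemma 1 and Fubini's theorem.

Suppose $\gamma>0$, and take $\tau=n^{1/4}\gamma^{-1/2}$. Lemma 2 gives $\tau E|e_K(X,B)|=\varphi(z)\|e_K\|+o(1)$. It also gives $\tau Ee_K(X,B)=o(1)$, because $e_K$ is odd in $x$. Hence
\[
n^{1/4}\sup_AD_n(z;A)\le\gamma^{1/2}\varphi(z)\|e_K\|+o(1),
\]
and we take the infimum over $K$. If $\gamma=0$, the choice $\tau=n^{1/4}\sigma^{-1/2}$ gives the bound $\sigma^{1/2}\varphi(z)\int|e_K(x,0)|\,dx+o(1)$, and we let $\sigma\to0$.
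\endex

The proof uses ancillarity only along the curve $\theta(t)$ near $t=0$. It also applies to discrete data.

\subsection{The bound is attained}

For the lower bound we consider algebraic curved exponential families.

\medskip\noindent(C3) The density is $f(y;\theta)=\exp[\eta(\theta)'s(y)-\Psi\{\eta(\theta)\}]f_0(y)$, where $\eta$ is an analytic map of $\Theta$ into the interior of the natural parameter space in $\R^k$. The sum of some fixed number of independent copies of $s(Y_1)$ has a bounded Lebesgue density. There are $k-d$ real polynomials that vanish on $\eta(\Theta)$ and have linearly independent gradients at $\eta(\theta_0)$.
\medskip

Under (C3), condition (C1) holds whenever $\eta$ has rank $d$ at $\theta_0$.

\begin{theorem}
Under {\rm(C1)--(C3)}, for every $z$,
\[
\lim_{n\to\infty}n^{1/4}\sup_AD_n(z;A)=\kappa\gamma^{1/2}\varphi(z).
\]
The limit is unchanged if $A$ is restricted to nonrandomized two-valued functions of $\sum_is(Y_i)$.
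\end{theorem}

We need a dual description of $\kappa$. For $V\in C_c^\infty(\R^2)$ put
\[
\mathcal LV=-\partial_yV-\tfrac12\partial_x^2V,\qquad
g_V(x)=\int_x^\infty\!\!\int\mathcal LV(x',y)\,dy\,dx'=\tfrac12\int\partial_xV(x,y)\,dy .
\]

\begin{lemma}
$\kappa=\sup\{g_V(0):V\in C_c^\infty(\R^2),\ |\mathcal LV(x,y)|\le\varphi(y)\}$, and $\kappa>0$.
\end{lemma}
\emph{Proof.} See Appendix.
\endex

The next lemma will turn an unbiased estimator of zero into a two-valued ancillary.

\begin{lemma}
Let $S$ have a continuous density $q$ on $\R^k$, and let $\mathcal D$ be a differential operator of positive order with real constant coefficients. Let $\mathcal H$ be the set of functions $h=\mathcal DU/q$ with $U\in C_c^\infty(\{q>0\})$ and $\sup|h|<1$. For every $h\in\mathcal H$ and $\epsilon>0$, there is a function $h^*$ with values $\pm1$ that is an almost sure limit of members of $\mathcal H$ and satisfies
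\[
\sup_t\bigl|E[\{h^*(S)-h(S)\}1\{S_1>t\}]\bigr|\le\epsilon .
\]
\end{lemma}
\emph{Proof.} See Appendix.
\endex

\noindent\emph{Proof of Theorem 2.}
By Theorem 1 we may assume $\gamma>0$, and only the lower bound is needed. The variables $a$ and $b/\gamma$ are orthonormal affine functions of $s$. After an affine change of coordinates we may therefore suppose that
\[
\eta(\theta_0)=0,\quad \Psi(0)=0,\quad Es=0,\quad Ess'=I_k,\quad s_1=a,\quad s_2=b/\gamma .
\]
Then \eqref{curve} gives $\eta\{\theta(t)\}=te_1+\frac12\gamma t^2e_2+O(t^3)$.

Since $b$ is uncorrelated with every score, $e_2$ is normal to $\eta(\Theta)$ at zero. The gradients in (C3) span the normal space, so some polynomial $\Pi$ vanishes on $\eta(\Theta)$ and has gradient $e_2$ at zero. The coefficient of $t^2$ in the identity $\Pi[\eta\{\theta(t)\}]=0$ shows that
\begin{equation}\label{Pi}
\Pi(\eta)=\eta_2-\tfrac12\gamma\eta_1^2+\Pi_1(\eta).
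\end{equation}
If $\eta_1$ is given weight one and the other coordinates weight two, every monomial of $\Pi_1$ has weight at least three.

Let $S=n^{-1/2}\sum_is(Y_i)$, so that $S_1=Z$. For large $n$, $S$ has a continuous density $q_n$. By the local limit theorem, $q_n$ converges uniformly to the standard normal density on $\R^k$ (Bhattacharya and Ranga Rao (1976, Theorem 19.1)). Under $P_\theta$ the density of $S$ is $q_n(s)\exp\{n^{1/2}\eta's-n\Psi(\eta)\}$, with $\eta=\eta(\theta)$. Put
\[
\mathcal D=n^{1/2}\Pi(-n^{-1/2}\nabla).
\]
For $U\in C_c^\infty(\{q_n>0\})$ and $h=\mathcal DU/q_n$, integration by parts gives
\begin{equation}\label{zero}
E_\theta h(S)=n^{1/2}\Pi(\eta)\int U(s)e^{n^{1/2}\eta's-n\Psi(\eta)}\,ds=0\qquad(\theta\in\Theta).
\end{equation}

We now choose $U$. Fix $0<\epsilon\le\frac14$. By Lemma 3 there is a $V$, supported in some strip $|x|<\Lambda/2$, with
\[
|\mathcal LV|\le(1-\epsilon)\varphi(y),\qquad g_V(0)\ge(1-2\epsilon)\kappa .
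\]
Take $\chi\in C_c^\infty(\R^{k-2})$, lying between zero and the standard normal density, with $\int\chi\ge1-\epsilon$. If $k=2$, read $\chi=\int\chi=1$. Put $\tau=n^{1/4}\gamma^{-1/2}$ and $z_j=z+j\Lambda/\tau$, and let
\[
U(s)=\sum_{j:\,|z_j-z|\le1}\varphi(z_j)\,V\{\tau(s_1-z_j),s_2\}\,\chi(s_3,\ldots,s_k).
\]
The summands have disjoint supports, all contained in a fixed compact set.

A monomial of weight $w$ in \eqref{Pi} contributes $O(n^{1/2-w/4})$ to $\mathcal DU$. On the support of the $j$th summand, therefore,
\[
\mathcal DU=\varphi(z_j)\,(\mathcal LV)\{\tau(s_1-z_j),s_2\}\,\chi(s_3,\ldots,s_k)+O(n^{-1/4}).
\]
There $\varphi(z_j)/\varphi(s_1)\to1$ uniformly. Hence $h=\mathcal DU/q_n$ satisfies $\sup|h|<1$ for large $n$.

Since $\Pi(0)=0$, the image under $\mathcal D$ of each summand has integral zero. Consequently, uniformly in $j$ and in $|x|\le\Lambda/2$,
\begin{equation}\label{corr}
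E[h(S)1\{Z>z_j+x/\tau\}]=\tau^{-1}\varphi(z_j)g_V(x)\int\chi+o(n^{-1/4}).
\end{equation}

Apply Lemma 4 with tolerance $n^{-1}$, and put $A=h^*(S)$. By \eqref{zero} and bounded convergence, $E_\theta A=0$ for all $\theta$. So $A$ takes the values $\pm1$ with probability $\frac12$ under every $P_\theta$, and is ancillary. By \eqref{TZ}, relation \eqref{corr} remains true with $A$ in place of $h(S)$ and $T$ in place of $Z$. Taking $j=0$ and $x=0$ gives
\[
\liminf_{n\to\infty}n^{1/4}D_n(z;A)\ge(1-\epsilon)(1-2\epsilon)\kappa\gamma^{1/2}\varphi(z).
\]
Now let $\epsilon\to0$.
\endex

Refining $A$ cannot decrease $D_n(z;A)$, and every ancillary $\sigma$-field is contained in a maximal one (Basu (1959)). The limit in Theorem 2 is therefore also unchanged if only maximal ancillaries are allowed.

\section{Comparison of $p$-values}

So far the critical value $z$ has been fixed. We now compare the $p$-values obtained from the observed data. Let $p_A$ be the conditional probability $P(T\ge t\mid A)$ evaluated at $t=T$, and let $p$ be the corresponding marginal $p$-value.

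\begin{theorem}
Under {\rm(C1)} and {\rm(C2)},
\[
\limsup_{n\to\infty}n^{1/4}\sup_AE|p_A-p|\le\kappa\gamma^{1/2}.
\]
If {\rm(C3)} also holds then, for an absolute constant $c_0>0$,
\[
\liminf_{n\to\infty}n^{1/4}\sup_AE|p_A-p|\ge c_0\gamma^{1/2}.
\]
\end{theorem}
\emph{Proof.}
By \eqref{TZ}, we may replace $p$ by $1-\Phi(T)$, and every atom of $T$ has mass $o(n^{-1/4})$. Let $F_A$ and $Q_A$ be the conditional distribution function and quantile function of $\Phi(T)$ given $A$. Put
\[
w(A)=\int_0^1|u-Q_A(u)|\,du=\int|P(T\le z\mid A)-\Phi(z)|\,\varphi(z)\,dz .
\]
We compare this with
\[
w^*(A)=E\{|p_A-1+\Phi(T)|\mid A\}=\int_0^1|F_A\{Q_A(u)-\}-Q_A(u)|\,du .
\]
Let $m_1,m_2,\ldots$ be the masses of the atoms of $F_A$. On the interval of values of $u$ belonging to an atom, $F_A\{Q_A(u)-\}$ is the left endpoint of that interval. Elsewhere it equals $u$. Thus
\[
|w^*(A)-w(A)|\le\tfrac12\sum_i m_i^2 .
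\]
The $i$th atom contributes at least $m_i^2/4$ to $w(A)$, so $w^*(A)\le3w(A)$. Moreover
\[
Ew(A)=\int D_n(z;A)\varphi(z)\,dz+o(n^{-1/4}).
\]
The upper bound follows from Theorem 1, since $3\int\varphi^2=3/(2\sqrt\pi)<1$.

For the lower bound, suppose $\gamma>0$ and take the ancillary from the proof of Theorem 2, with $z=0$ and $\epsilon=\frac14$. Its two values have probability $\frac12$, so $\sum m_i^2\le\max m_i=o(n^{-1/4})$. Summing \eqref{corr} over the intervals centred at the $z_j$ gives
\begin{align*}
Ew(A)&\ge\int|E(A1\{T>t\})|\,\varphi(t)\,dt\\
&\ge\frac{3}{4\tau\Lambda}\int|g_V(x)|\,dx\int_{-1}^1\varphi^2(t)\,dt+o(n^{-1/4}).
\end{align*}
Here $\tau^{-1}=\gamma^{1/2}n^{-1/4}$. The function $V$ and the constant $\Lambda$ do not depend on the model, and $g_V$ is continuous with $g_V(0)>0$.
\endex

Any approximation to $p$ with mean error $o(n^{-1/4})$ is therefore within $O(n^{-1/4})$ of every conditional $p$-value. When (C3) holds and $\gamma>0$, no statistic can do better. Indeed, $p$ is itself the conditional $p$-value given a trivial ancillary, and any statistic is at mean distance at least $\frac12E|p_A-p|$ from one of $p$ and $p_A$.

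\section{Examples}

Example 1. {\it Fisher's problem of the Nile.} Each observation is a pair of independent exponential variables with rates $\theta$ and $1/\theta$. The natural parameters satisfy $\eta_1\eta_2=1$, and $\gamma^2=\frac12$. The limit in Theorem 2 is $2^{-1/4}\kappa\varphi(z)$.

Example 2. {\it A correlation coefficient with nuisance means.} The observations are bivariate normal with unit variances, unknown means and correlation $\psi$. Here $k=4$ and $d=3$. The natural parameters $\eta_3=\psi/(1-\psi^2)$ and $\eta_4=-1/\{2(1-\psi^2)\}$ satisfy $4\eta_4^2+2\eta_4-\eta_3^2=0$. Theorem 2 applies, with $\gamma^2=4(1-\psi^2)^2/(1+\psi^2)^3$.

Example 3. {\it Cauchy and Student location-scale models.} Condition (C1) holds with $m$ bounded. The upper bounds of Theorems 1 and 3 therefore cover the competing ancillaries of McCullagh (1992), together with every other ancillary in these models.

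Example 4. {\it Measurements of random precision.} This is a version of the two-instrument example of Cox (1958). We observe independent pairs $(X_i,W_i)$, where $W_i$ is standard exponential and $X_i$ given $W_i$ is $N(\theta,1/W_i)$. Condition (C3) holds and $\gamma=1$. With $J=\sum W_i$, we have $\hat\theta=\sum W_iX_i/J$ and $R=J^{1/2}(\hat\theta-\theta)$. The statistic $J$ is ancillary, $(\hat\theta,J)$ is sufficient, and $R$ is exactly standard normal given $J$.

Likelihood theory usually requires $(\hat\theta,A)$ to be sufficient, which the two-valued ancillary of Theorem 2 need not achieve. The next result shows that this requirement does not improve the rate, even in Example 4. The same ancillary serves for all $\theta$ and $z$.

\begin{theorem}
In Example 4 take $T=R$. There are nonrandomized ancillary statistics $A_n$, with $(\hat\theta,A_n)$ sufficient, and a constant $c>0$ such that, for every true value $\theta$ and every $z$,
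\[
\liminf_{n\to\infty}n^{1/4}D_n(z;A_n)\ge c\,\varphi(z).
\]
\end{theorem}
\emph{Proof.}
Write $\varphi_v$ for the $N(0,v)$ density. The distribution of $(\hat\theta,1/J)$ is $\varphi_v(x-\theta)\,dx\,g_n(v)\,dv$, where $g_n$ is the density of $1/J$. Put $\Delta=n^{-3/4}$. By Stirling's formula there is a constant $\pi_0\in(0,1)$ such that, for large $n$,
\begin{equation}\label{gn}
g_n(v)\ge\pi_0\Delta^{-2}\qquad(n^{-1}\le v\le n^{-1}+2\Delta^2).
\end{equation}

We first construct a periodic measure on a curve. Let $\beta(x)=\cos^2\pi x$. Start a Brownian motion $\xi_t$ from Lebesgue measure on $\R$, and stop it at
\[
\varsigma=\inf\{t\ge0:1-t\le\beta(\xi_t)\}.
\]
Then $\varsigma\le1$ and $1-\varsigma=\beta(\xi_\varsigma)$. The distribution $\nu$ of $\xi_\varsigma$ has period one and mass one per period. For $v>0$, the process $\varphi_{v+1-t}(\xi_t-\theta)$ is a bounded martingale on $[0,1]$. Optional stopping gives
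\begin{equation}\label{one}
\int\varphi_{v+\beta(x)}(x-\theta)\,\nu(dx)=1\qquad(v>0,\ \theta\in\R).
\end{equation}

The measure $\nu$ is not Lebesgue measure. To see this, work on the circle $\R/\mathbb Z$, where the unstopped motion is uniformly distributed at each time. The expected occupation measure before $\varsigma$ has total mass $E\varsigma>0$ and a density $\varrho$ with $0\le\varrho\le1-\beta$. It\^o's formula gives $\nu-dx=\frac12\varrho''$ in the sense of distributions. If $\nu=dx$, then $\varrho$ is a positive constant, which is impossible because $1-\beta$ is continuous and vanishes at zero. We may thus write $\nu=dx+dH$, where $H$ is bounded, right-continuous and periodic, with $\int_0^1H=0$ and $\int_0^1|H|>0$.

For $\alpha\in[0,1]^2$, let $\nu_\alpha$ be $\Delta$ times the image of $\nu$ under the map
\[
x\mapsto\bigl(\Delta(x+\alpha_1),\ n^{-1}+\Delta^2\{\alpha_2+\beta(x)\}\bigr).
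\]
By \eqref{one} and scaling, $\varphi_v(x-\theta)\nu_\alpha(dx,dv)$ is a probability measure for every $\theta$. Averaging over $\alpha_1$ makes $\nu_\alpha$ invariant under translation in $x$. Averaging over $\alpha_2$ as well gives
\[
\int\nu_\alpha\,d\alpha=dx\,g(v)\,dv,
\]
where $g$ is a probability density, bounded by $\Delta^{-2}$ and supported on the interval in \eqref{gn}. Hence $g_n=\pi_0g+(1-\pi_0)g^*$ for some probability density $g^*$.

Define a joint distribution of $(A_n,\hat\theta,1/J)$ as follows. With probability $\pi_0$, let $A_n=\alpha$ be uniform on the square and draw $(\hat\theta,1/J)$ from $\varphi_v(x-\theta)\nu_\alpha(dx,dv)$. Otherwise let $A_n=1/J$ have density $g^*$ and draw $\hat\theta$ from $N(\theta,1/J)$. Then $(\hat\theta,1/J)$ has the correct distribution, and $A_n$ is ancillary. In both cases $J$ is a function of $(\hat\theta,A_n)$, so this pair is sufficient.

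The joint distribution depends on $\theta$ only through the factor $\varphi_v(x-\theta)$. The conditional distribution of $A_n$ given $(\hat\theta,J)$ is therefore free of $\theta$. So $A_n$ can be realized as a function of $(\hat\theta,J)$ and $\sum W_i(X_i-\hat\theta)^2$, the last being a $\chi^2_{n-1}$ variable independent of $(\hat\theta,J)$.

Finally we compute the distribution of $R$ given $A_n=\alpha$. Put $\epsilon=n^{-1/4}$ and $t=n^{1/2}(x-\theta)$. Then
\[
P(R\le z\mid A_n=\alpha)=\int1\{t\le z(nv)^{1/2}\}\,\varphi_{nv}(t)\,\tilde\nu(dt),
\]
where $v$ is a function of $t$ with $nv=1+O(\epsilon^2)$, and
\[
\tilde\nu(dt)=dt+\epsilon\,d\{H(t/\epsilon+\theta/\Delta-\alpha_1)\}.
\]
The measure $\tilde\nu$ has bounded mass on unit intervals, so replacing $\varphi_{nv}$ by $\varphi$ causes an error $O(\epsilon^2)$. The average of $\tilde\nu$ over $\alpha_1$ is Lebesgue measure, so replacing $z(nv)^{1/2}$ by $z$ causes a mean error $O(\epsilon^2)$. Since $H$ has a bounded primitive, two integrations by parts give
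\[
\int_{(-\infty,z]}\varphi\,d\tilde\nu=\Phi(z)+\epsilon\varphi(z)H(z/\epsilon+\theta/\Delta-\alpha_1)+O(\epsilon^2).
\]
As $P(R\le z)=\Phi(z)$, it follows that $D_n(z;A_n)\ge\pi_0\epsilon\varphi(z)\int_0^1|H|-O(\epsilon^2)$.
\endex

\section{Extension to approximate ancillaries}

In most applications the conditioning statistic is only approximately ancillary. Fix a sufficiently small real neighbourhood $N$ of $\theta_0$. We call a possibly randomized statistic $A$ \emph{$\epsilon$-ancillary} if
\[
|E_\theta h(A)-Eh(A)|\le\epsilon\qquad(\theta\in N,\ |h|\le1).
\]

\begin{theorem}
Assume {\rm(C1)} and {\rm(C2)}, and let $\epsilon_n\to0$ with $\epsilon_n>0$. For large $n$, every $\epsilon_n$-ancillary $A$ satisfies
\[
\sup_zD_n(z;A)\le C\bigl[n^{-1/4}+\{\log(1/\epsilon_n)\}^{-1/2}\bigr].
\]
Conversely, suppose that $\log(1/\epsilon_n)=o(n^{1/2})$. For each $z$ and all large $n$, some randomized two-valued $\epsilon_n$-ancillary satisfies
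\[
D_n(z;A)\ge c\,\varphi(z)\{\log(1/\epsilon_n)\}^{-1/2}.
\]
\end{theorem}
\emph{Proof.}
For the upper bound we use \eqref{key}, with $K$ supported in $[-1,1]$ and
\[
\tau=\min\bigl[n^{1/4},\,c_1\{\log(1/\epsilon_n)\}^{1/2}\bigr],
\]
where $c_1$ is a small constant. By Lemma 2, all terms on the right of \eqref{key} but the first are $O(1/\tau)$. With $F$ as in \eqref{F}, the first is the modulus of
\[
\cov\{h(A),G\}=\frac1{2\pi i}\int K(\omega)e^{-i\omega\tau z-n\mu(t_\omega)}F(t_\omega)\,\frac{d\omega}\omega .
\]

For small complex $t$, Taylor expansion gives $E|\exp\ell\{\theta(t);Y_1\}|\le1+C|t|^2$. On the disc $|t|\le2\tau n^{-1/2}$ we therefore have $|F|\le2e^{C\tau^2}$ and $|e^{-n\mu}|\le e^{C\tau^2}$. On the real diameter of this disc, $|F|\le\epsilon_n$.

The two-constants theorem (Ransford (1995, Section 4.3)) bounds $\log|F|$ in each half-disc by the average of its boundary bounds with respect to harmonic measure. At points with $|t|\le\tau n^{-1/2}$, the diameter has harmonic measure at least an absolute constant $\lambda>0$. Hence $|F|\le2\epsilon_n^\lambda e^{C\tau^2}$ at these points. Since $F(0)=0$, the Schwarz lemma gives
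\[
|F(t_\omega)|\le2|\omega|\epsilon_n^\lambda e^{C\tau^2}\qquad(|\omega|\le1).
\]
If $c_1$ is small enough, the covariance is $O(\epsilon_n^{\lambda/2})=O(1/\tau)$, as required.

For the converse, put $\omega=\{6\log(2/\epsilon_n)\}^{1/2}$, so that $\omega\to\infty$ and $\omega=o(n^{1/4})$. Let $A=\pm1$ have conditional mean $\sin\{\omega(Z-z)\}$ given the data. For $\theta\in N$, the variable $a(Y_1)$ has variance at least $\frac12$ and a bounded third absolute moment. Taylor expansion of its characteristic function gives, for large $n$,
\[
|E_\theta A|\le|E_\theta e^{i\omega Z}|\le e^{-\omega^2/6}=\epsilon_n/2 .
\]
Thus $A$ is $\epsilon_n$-ancillary. The nonuniform Berry--Esseen bound states that $|P(Z\le t)-\Phi(t)|\le Cn^{-1/2}(1+|t|)^{-3}$ (Petrov (1995, Chapter 5)). Integrating by parts and using \eqref{TZ}, we obtain
\begin{align*}
\cov(A,1\{T>z\})&=\int_z^\infty\sin\{\omega(t-z)\}\varphi(t)\,dt+O(\omega n^{-1/2}+\epsilon_n)+o(n^{-1/4})\\
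&=\{\varphi(z)+o(1)\}/\omega .
\end{align*}
This proves the lower bound.
\endex

If $\epsilon_n$ is any fixed negative power of $n$, the worst effect of conditioning is thus of exact order $(\log n)^{-1/2}$ in every model satisfying (C1). No polynomial order of local ancillarity, in the sense of Cox (1980), can by itself ensure a polynomial order of stability.

The normal mean model with unit variance gives a concrete illustration. Let $A$ be the fractional part of $(Cn\log n)^{1/2}\bar Y$. By Poisson summation its density is $1+O(n^{-2\pi^2C})$, uniformly in $\theta$, and $(\hat\theta,A)$ is sufficient. Yet, given $A$, the statistic $R$ is confined to a lattice of span $(C\log n)^{-1/2}$.

\section{Discussion}

There are now three orders of stability to distinguish. For ancillaries with a regular conditional model, the order is $n^{-1}$, as in DiCiccio et al.\ (2015). For arbitrary exact ancillaries it is $n^{-1/4}$, with a constant proportional to the square root of the curvature. For arbitrary ancillaries of polynomial order it is $(\log n)^{-1/2}$.

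The upper bounds show that a marginal calculation approximates every conditional inference without any need to identify the ancillary. The lower bounds show that the familiar second-order agreement comes from the regularity of the ancillaries customarily chosen. The ancillaries that attain these bounds oscillate on a scale finer than the standard error of $\hat\theta$, and we do not suggest that they be used. They cannot, however, be excluded by appeal to exactness, to maximality, or to joint sufficiency with $\hat\theta$. A principle that singles out one conditional inference to second order needs some further requirement, such as smoothness.

Several questions remain. We have not evaluated $\kappa$. For exact ancillaries, the lower bound is proved only under (C3), and we have not decided whether equality holds in \eqref{main} for the Cauchy model. When $\gamma=0$, Theorem 1 gives $o(n^{-1/4})$ but not the exact order. We have also treated only a scalar interest parameter.

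\section*{Appendix}

\subsection*{Verification of (C2)}

Suppose that, for every fixed ball about $\theta_0$, the global and constrained maximum likelihood estimators lie in the ball except with probability $o(n^{-1/4})$. By Cauchy's estimates, the derivatives of $\ell$ near $\theta_0$ are bounded by multiples of $m$. Outside an event of probability $O(n^{-1})$, we have $n^{-1}\sum m(Y_i)\le Em+1$, and the centred sums of the first and second derivatives at $\theta_0$ are at most $n^{11/20}$.

The average loglikelihood is then strongly concave on a small fixed ball. When the two estimators lie in that ball, they are within $Cn^{-9/20}$ of $\theta_0$. At such distances the Hessian of the average loglikelihood is $-I+O(n^{-9/20})$. Taylor expansion gives
\[
(n/I^{11})^{1/2}(\hat\psi-\psi_0)=Z+O(n^{-2/5}).
\]
Between $\psi_0$ and $\hat\psi$, the second derivative of the profile loglikelihood is $-n\{1/I^{11}+O(n^{-9/20})\}$. Hence $R=Z+O(n^{-2/5})$ outside an event of probability $o(n^{-1/4})$. The same expansions apply to the Wald and score statistics.

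\subsection*{Proof of Lemma 2}

Suppose $\gamma>0$, and put $B'=\gamma^{-1}n^{-1/2}\sum b(Y_i)$. Then $B=\gamma\tau^2n^{-1/2}B'$, so $|B|\le C|B'|$. The vector $(Z,B')$ is a standardized sum with identity covariance and finite third moments. By the multivariate Berry--Esseen theorem (Bhattacharya and Ranga Rao (1976)), the probability it gives to any rectangle differs from the standard normal probability by at most $Cn^{-1/2}$. For integers $j$ and $l$, therefore,
\[
\tau P(j\le X<j+1,\ l\le B'<l+1)\le Ce^{-l^2/4}+Cn^{-1/4}.
\]

Multiply by $e^{C|l|}(1+|j|)^{-2}$ and sum over all $j$ and over $|l|\le\epsilon\log n$. The first terms form a convergent series. The second terms contribute $O(n^{C\epsilon-1/4})$, which is $o(1)$ for small fixed $\epsilon$. The remaining values of $B'$ contribute at most
\[
C\tau E\bigl(e^{C|B'|}1\{|B'|\ge\epsilon\log n-1\}\bigr),
\]
which is $o(1)$ by \eqref{expmom} with $\lambda$ large. This proves the first assertion. It also shows that the contribution to $\tau E|g(X,B)|$ from outside a large fixed square is uniformly small for large $n$.

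For the second assertion, $B=\gamma B'/\sigma$. For each fixed rectangle, the Berry--Esseen bound gives, uniformly in $z$,
\[
\tau P(x_1\le X<x_2,\ y_1\le B'<y_2)=\varphi(z)(x_2-x_1)\{\Phi(y_2)-\Phi(y_1)\}+o(1).
\]
On a square the function $g$ is Riemann integrable, and approximation from above and below by step functions completes the proof. If $\gamma=0$, then $B=0$, and the same argument applies to $Z$ alone.
\endex

\subsection*{Proof of Lemma 3}

Let $V\in C_c^\infty(\R^2)$. Integration by parts gives $\iint\mathcal LV=0$ and $\iint u_K\mathcal LV=0$. Hence
\begin{equation}\label{weak}
g_V(0)=\iint e_K\,\mathcal LV\,dx\,dy\qquad(K\in\mathcal K).
\end{equation}
The supremum in the lemma is therefore at most $\kappa$. It is positive, because any $V$ with $g_V(0)>0$ can be scaled to satisfy the constraint. So $\kappa>0$.

The functions $e_K$ form an affine subspace at distance $\kappa$ from zero in the norm $\|\cdot\|$. By the Hahn--Banach theorem there is a function $h$, with $|h|\le1$, such that
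\[
\iint h\,e_K\,\varphi(y)\,dx\,dy=\kappa\qquad(K\in\mathcal K).
\]
We may replace $h$ by its odd part in $x$. We claim that, for every $\xi\in C_c^\infty(\R)$,
\begin{equation}\label{ann}
\iint h(x,y)\Bigl\{\int\xi(\omega)e^{i\omega x-\omega^2y/2}\,d\omega\Bigr\}\varphi(y)\,dx\,dy=0 .
\end{equation}
For even $\xi$ this holds because $h$ is odd. For real odd $\xi$ it follows by subtracting the identities for $K$ and $K+\omega\xi$. The general case follows by linearity.

Let $J$ be an even probability density whose Fourier transform $\hat J$ belongs to $C_c^\infty(\R)$. For real $s$ of either sign, put
\[
J_s(x)=\frac1{2\pi}\int\hat J(\omega)e^{i\omega x-\omega^2s/2}\,d\omega .
\]
Then $J_0=J$ and $\partial_sJ_s=\frac12J_s''$. The $L_1$ norms of $J_s$, $J_s'$ and $J_s''$ are at most $Ce^{C|s|}$. Define
\[
V(x,y)=\int_y^\infty\!\!\int J_{y'-y}(x-x')\,h(x',y')\,\varphi(y')\,dx'\,dy' .
\]
Differentiation gives $\mathcal LV=(J*h)\varphi(y)$ almost everywhere, where the convolution is in $x$.

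Apply \eqref{ann} with $\xi(\omega)=\hat J(\omega)e^{\omega^2y/2-i\omega x}$. It shows that the integral defining $V$ vanishes when it is extended over all $y'$. So $-V$ is the same integral taken over $y'<y$. Using the first representation for $y\ge0$ and the second for $y<0$, we obtain
\[
|V|+|\partial_xV|\le C\int_0^\infty e^{Cs}\varphi(|y|+s)\,ds\le C\varphi(y).
\]

Take $\chi\in C_c^\infty(\R)$ with $0\le\chi\le1$ and $\chi=1$ near zero. Put $V_r=V\chi(x/r)\chi(y/r)$. Then, as $r\to\infty$,
\[
\mathcal LV_r=\{\chi(x/r)\chi(y/r)(J*h)+O(1/r)\}\varphi(y),
\]
uniformly in $x$ and $y$. For any fixed $K$, dominated convergence gives
\[
\iint e_K\,\mathcal LV_r\to\iint(J*e_K)\,h\,\varphi(y).
\]
If $J$ is rescaled to approach a point mass, then $\|J*e_K-e_K\|\to0$, and the right side tends to $\kappa$.

Choose first $J$ and then $r$ accordingly, and mollify $V_r$ in both variables. Since $V_r$ has compact support, a sufficiently fine mollification changes both the integral and the bound on $|\mathcal LV_r|/\varphi(y)$ arbitrarily little. After multiplication by a constant close to one, we have an admissible function for which the right side of \eqref{weak} is arbitrarily close to $\kappa$.
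\endex

\subsection*{Proof of Lemma 4}

Let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|_2$ denote the inner product and norm of $L_2(q)$. We construct $h_1=h,h_2,\ldots$ in $\mathcal H$ inductively. Given $h_j$, the function $q(1-|h_j|)$ is continuous and positive on the open set $\{q>0\}$. We can therefore choose a real $g\in C_c^\infty(\{q>0\})$ with
\[
|g|/q\le\tfrac12(1-|h_j|),\qquad \|g/q\|_2^2\ge\tfrac15\bigl\|1-|h_j|\bigr\|_2^2 .
\]

Let $r$ be the order of $\mathcal D$. Choose $\xi\in\R^k$ at which its principal symbol is not zero, so that
\[
\mathcal De^{i\lambda\xi's}=\{c_\xi\lambda^r+O(\lambda^{r-1})\}e^{i\lambda\xi's},\qquad c_\xi\ne0 .
\]
Put $U_\lambda=\operatorname{Re}\{g\,e^{i\lambda\xi's}/(c_\xi\lambda^r)\}$. The function $\mathcal DU_\lambda/q$ vanishes outside the support of $g$, and as $\lambda\to\infty$ it equals
\[
(g/q)\cos(\lambda\xi's)+O(1/\lambda)
\]
uniformly. By the Riemann--Lebesgue lemma it tends weakly to zero, and its squared norm tends to $\frac12\|g/q\|_2^2$. Weak convergence is uniform on the relatively compact family of indicators $1\{s_1>t\}$.

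For $\lambda$ large enough, $d_j=\mathcal DU_\lambda/q$ therefore satisfies $h_{j+1}=h_j+d_j\in\mathcal H$ and
\begin{gather*}
\|d_j\|_2^2\ge\tfrac1{11}\bigl\|1-|h_j|\bigr\|_2^2,\qquad
\max_{i\le j}|\langle d_j,h_i\rangle|\le2^{-j},\\
\sup_t|\langle d_j,1\{s_1>t\}\rangle|\le2^{-j}\epsilon .
\end{gather*}

Now $\|h_{j+1}\|_2^2=\|h_j\|_2^2+\|d_j\|_2^2+2\langle d_j,h_j\rangle$ and $\|h_j\|_2\le1$. It follows that $\sum\|d_j\|_2^2<\infty$ and that $\|h_j\|_2$ converges. For $l>j$,
\[
\|h_l-h_j\|_2^2\le\|h_l\|_2^2-\|h_j\|_2^2+2^{2-j},
\]
so $h_j$ converges in $L_2(q)$ to some $h^*$, and almost surely along a subsequence. Since $\|d_j\|_2\to0$, we have $|h^*|=1$ almost surely. Summing the bounds on $\langle d_j,1\{s_1>t\}\rangle$ gives the stated inequality.
\endex

\section*{References}
\begin{enumerate}
\item Basu, D.\ (1955). On statistics independent of a complete sufficient statistic. {\it Sankhy\=a} {\bf 15}, 377--80.
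\item Basu, D.\ (1959). The family of ancillary statistics. {\it Sankhy\=a} {\bf 21}, 247--56.
\item Basu, D.\ (1964). Recovery of ancillary information. {\it Sankhy\=a} A {\bf 26}, 3--16.
\item Bhattacharya, R.\ N.\ and Ranga Rao, R.\ (1976). {\it Normal Approximation and Asymptotic Expansions}. Wiley, New York.
\item Cox, D.\ R.\ (1958). Some problems connected with statistical inference. {\it Ann.\ Math.\ Statist.} {\bf 29}, 357--72.
\item Cox, D.\ R.\ (1971). The choice between alternative ancillary statistics. {\it J.\ R.\ Statist.\ Soc.} B {\bf 33}, 251--5.
\item Cox, D.\ R.\ (1980). Local ancillarity. {\it Biometrika} {\bf 67}, 279--86.
\item De Lellis, C.\ and Sz\'ekelyhidi, L.\ (2009). The Euler equations as a differential inclusion. {\it Ann.\ Math.} {\bf 170}, 1417--36.
\item DiCiccio, T.\ J., Kuffner, T.\ A.\ and Young, G.\ A.\ (2017). The formal relationship between analytic and bootstrap approaches to parametric inference. {\it J.\ Statist.\ Plann.\ Inference} {\bf 191}, 81--7.
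\item DiCiccio, T.\ J., Kuffner, T.\ A., Young, G.\ A.\ and Zaretzki, R.\ (2015). Stability and uniqueness of $p$-values for likelihood-based inference. arXiv:1503.05890.
\item Efron, B.\ (1975). Defining the curvature of a statistical problem (with applications to second order efficiency). {\it Ann.\ Statist.} {\bf 3}, 1189--1242.
\item Efron, B.\ and Hinkley, D.\ V.\ (1978). Assessing the accuracy of the maximum likelihood estimator: Observed versus expected Fisher information. {\it Biometrika} {\bf 65}, 457--87.
\item Evans, M.\ and Frangakis, C.\ (2022). On resolving problems with conditionality and its implications for characterizing statistical evidence. arXiv:2202.09911.
\item Ghosh, M., Reid, N.\ and Fraser, D.\ A.\ S.\ (2010). Ancillary statistics: a review. {\it Statist.\ Sinica} {\bf 20}, 1309--32.
\item Hallin, M., Werker, B.\ J.\ M.\ and Zhou, B.\ (2023). On bounded completeness and the $L_1$-denseness of likelihood ratios. arXiv:2308.00895.
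\item Hallin, M., Werker, B.\ J.\ M.\ and Zhou, B.\ (2026). Maximal ancillarity, semiparametric efficiency, and the elimination of nuisances. arXiv:2603.07273.
\item Kagan, A.\ M.\ and Malinovsky, Y.\ (2013). On the Nile problem by Sir Ronald Fisher. arXiv:1302.0924.
\item Linnik, Yu.\ V.\ (1968). {\it Statistical Problems with Nuisance Parameters}. American Mathematical Society, Providence.
\item McCullagh, P.\ (1984). Local sufficiency. {\it Biometrika} {\bf 71}, 233--44.
\item McCullagh, P.\ (1992). Conditional inference and Cauchy models. {\it Biometrika} {\bf 79}, 247--59.
\item Petrov, V.\ V.\ (1995). {\it Limit Theorems of Probability Theory}. Oxford University Press, Oxford.
\item Pierce, D.\ A.\ and Bellio, R.\ (2006). Effects of the reference set on frequentist inferences. {\it Biometrika} {\bf 93}, 425--38.
\item Ransford, T.\ (1995). {\it Potential Theory in the Complex Plane}. Cambridge University Press, Cambridge.
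\item Root, D.\ H.\ (1969). The existence of certain stopping times on Brownian motion. {\it Ann.\ Math.\ Statist.} {\bf 40}, 715--8.
\item Severini, T.\ A.\ (1990). Conditional properties of likelihood-based significance tests. {\it Biometrika} {\bf 77}, 343--52.
\item Wijsman, R.\ A.\ (1958). Incomplete sufficient statistics and similar tests. {\it Ann.\ Math.\ Statist.} {\bf 29}, 1028--45.
\end{enumerate}

\end{document}
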